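\documentclass{amsart}
\title{Auxiliary Letters and the Presentation of Ryba's Permutation Module Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rep}{\underline{{\rm Rep}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
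\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ryba's categories $\C_\lambda$ interpolate permutation modules for symmetric groups by treating the first few parts of a composition as variables. He showed that they are presented by a Kostant form of $\dot U(\gl_\infty)$. We give a short proof of this theorem, valid over the ring of integer-valued polynomials. By passing through unused indices of $\gl_\infty$, we write each standard basis morphism as a single monomial, and one commutator identity shows that these monomials span. The PBW theorem, filtrations and dimension counts are not needed. We also give a direct proof of the accompanying categorification of a stability pattern of Kronecker coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
In this paper, we revisit the categories $\C_\lambda$ of Ryba \cite{Ryba}, which depend on a vector of variables $\lambda=(\lambda_1,\ldots,\lambda_l)$. Their basic objects behave like permutation modules $M^\alpha$ whose first $l$ parts involve these variables, and the morphisms between them have a basis $\xi_q$ indexed by matrices. They carry an action of Deligne's category $\Rep(S_t)$ \cite{Deligne}, and for $l=1$ they were introduced by Harman \cite{Harman}. The main structural result \cite[Theorem 4.8]{Ryba} says that $\C_\lambda$ is presented by a Kostant integral form of Lusztig's algebra $\dot U(\gl_\infty)$, compatibly with specialisation to symmetric groups. We give a simpler proof of it (Theorem \ref{main}).

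The theorem belongs to a line of work that includes the stabilisation of Schur algebras by Beilinson, Lusztig and MacPherson \cite{BLM} and the presentation of Schur algebras by Doty and Giaquinto \cite{DG}. Recently, Day and Kujawa \cite{DK} realised the finite rank algebras with $l=1$ as quotients of an idempotented enveloping algebra. The proof in \cite{Ryba} verifies the Chevalley and Serre relations by computing structure constants. It obtains fullness by treating triangular matrices first and then inducting on a filtration, and faithfulness by comparing that filtration with the PBW filtration. The induction is needed because a product of root vectors may change the same letter of a word twice, so that it equals $\xi_q$ only up to lower terms.

We avoid the lower terms altogether. In $\gl_\infty$ there are always unused indices, so each letter $j$ can be given an auxiliary copy $j^*$. We first turn all the letters that are to be changed into auxiliary ones, and then turn those into their final values. This gives a monomial $\Xi_q$ in divided powers that maps \emph{exactly} to $\xi_q$. A single identity (Lemma \ref{key}) shows that the $\Xi_q$ span. A map taking a spanning set to a basis is bijective, and the integral statement follows from the same formula. The only structure theorem used is Serre's.

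The device itself is classical: it is Capelli's method of auxiliary variables, which Brini and Teolis \cite{BT} applied to integral forms of enveloping algebras. Factoring $\xi_q$ as a split followed by a merge is also familiar from webs, notably the chicken foot diagrams of Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO} (see also \cite{CKM}). What we add is that the device, with the diagonal of $q$ left in place, proves the presentation of $\C_\lambda$ outright. Checking identities at large integer values of $\lambda$ is standard, and is used for other purposes in \cite{Ryba}.

Ryba applies the presentation to Kronecker coefficients. Stembridge \cite{Stembridge} observed that these stabilise in the direction $((|\mu|),\mu,\mu)$ for any partition $\mu$; his general conjecture on such directions was proved by Sam and Snowden \cite{SS}. In \cite[Theorem 5.4]{Ryba} this pattern is categorified by finite-dimensional spaces which specialise, naturally and surjectively, to the multiplicity spaces. We prove this as well (Theorem \ref{stability}), without using the presentation, and we identify the kernel of specialisation.

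Section 2 collects standard facts. In Section 3 we recall the definitions of \cite{Ryba} and prove the properties that we need, so that no result of that paper is assumed. Section 4 contains the proof of the presentation, and Section 5 treats Kronecker coefficients.

\section{Preliminaries}
\subsection{Words and Permutation Modules}
A \emph{word} is a finite sequence of positive integers, called letters. Its \emph{weight} is the composition $a=(a_1,a_2,\ldots)$, where $a_i$ counts the letters equal to $i$. If $V$ is free on $v_1,v_2,\ldots$, the words of length $d$ form a basis of $V^{\otimes d}$. The group $S_d$ permutes positions, and the words of weight $a$ span the permutation module $M^a$.

The \emph{type} of a pair of words $(w',w)$ is the matrix $q$ in which $q_{ij}$ counts the positions where $w'$ has $i$ and $w$ has $j$. Types classify the orbits of $S_d$ on pairs. Hence $\Hom_{S_d}(M^a,M^b)$ has the basis
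\[
\xi_q\colon w\longmapsto \sum_{(w',w)\text{ of type }q} w',
\]
where $q$ runs over nonnegative integer matrices with column sums $a$ and row sums $b$. We set $M^a=0$ or $\xi_q=0$ if $a$ or $q$ has a negative entry.

Write $x^{(m)}=x^m/m!$. The Lie algebra $\gl_\infty$, spanned by the matrix units $E_{ij}$, acts on $V^{\otimes d}$ and commutes with $S_d$. For $i\neq j$,
\begin{equation}\label{letters}
E_{ij}^{(m)}w=\text{the sum of all words obtained from $w$ by changing $m$ letters $j$ into $i$.}
\end{equation}
Let $\epsilon_i$ be the $i$-th unit vector. We use Serre's theorem \cite[\S 18.3]{Humphreys} in the following form. Suppose that $h_1,h_2,\ldots$ are commuting operators on a $\Q$-vector space, that $e_i$ and $f_i$ are operators of weights $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_{i+1}-\epsilon_i$ with respect to them, and that
\begin{equation}\label{serre}
\begin{gathered}
[e_i,f_j]=\delta_{ij}(h_i-h_{i+1}),\qquad [e_i,e_j]=[f_i,f_j]=0\quad(|i-j|>1),\\
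[e_i,[e_i,e_j]]=[f_i,[f_i,f_j]]=0\quad(|i-j|=1).
\end{gathered}
\end{equation}
Then there is an action of $\gl_\infty$ in which $E_{i,i+1},E_{i+1,i},E_{ii}$ act as $e_i,f_i,h_i$.

\subsection{Specht Modules}
This subsection and the next are needed only for the application to Kronecker coefficients. Let $a$ be a partition of $d$. Over $\Q$, the Specht module $S^a\subseteq M^a$ is absolutely irreducible and has multiplicity one \cite[\S 4]{James}. So each $\xi\in\End_{S_d}(M^a)$ acts on $S^a$ by a scalar $\chi_a(\xi)$. Let $x=(x_{ij})$ be a matrix of indeterminates with leading principal minors $\Delta_k$, and put $x^q=\prod x_{ij}^{q_{ij}}$. The following formula appears in \cite[\S 2.2]{Ryba}.

\begin{lemma}\label{minors}
We have $\sum_q\chi_a(\xi_q)\,x^q=\prod_k\Delta_k^{a_k-a_{k+1}}$, summing over $q$ with row and column sums $a$.
\end{lemma}
\begin{proof}
To each column of the diagram of $a$, of height $k$ say, attach $\sum_{\sigma\in S_k}\sgn(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(k)}$. The tensor product of these vectors is a polytabloid $v\in S^a$. Let $w$ be the word in $v$ for which every $\sigma$ is trivial. The matrix $x$ acts on words as $\sum_q x^q\xi_q$, and both sides compute the coefficient of $w$ in $xv$.
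\end{proof}

\subsection{The Deligne Category}
For an element $t$ of a commutative ring, $\Rep(S_t)$ is the Karoubian envelope of a category with objects $[k]$, $k\geq 0$. The morphisms $[k]\to[k']$ have a basis of set partitions $D$ of $\{1,\ldots,k\}\sqcup\{1,\ldots,k'\}$. They are composed by gluing, with a factor of $t$ for each closed component. When $t=d\in\Z_{\geq0}$, there is a functor $F_d$ to $S_d$-modules taking $[k]$ to the permutation module on $\{1,\ldots,d\}^k$. The $(p',p)$ entry of $F_d(D)$ is $1$ if the labelling $p\sqcup p'$ is constant on the blocks of $D$, and $0$ otherwise. For each partition $\nu$ there are a nonzero $g_\nu\in\Q[t]$ and an object $X_\nu$ defined over $\Q[t,1/g_\nu]$ with $F_d(X_\nu)\cong S^{(d-|\nu|,\nu)}$ for all large $d$. For these facts see \cite{Deligne} and \cite[\S\S 2--3]{CO}.

\section{Interpolation and Specialisation}
\noindent
Let $\R_l\subset\Q[\lambda]$ be the ring of integer-valued polynomials in $\lambda_1,\ldots,\lambda_l$, and let $|\lambda|=\sum_i\lambda_i$. For $\mu\in\Z_{\geq0}^l$, we write $\phi_\mu$ for evaluation at $\lambda=\mu$, and $d$ for $|\mu|$.

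\begin{definition}
A finitely supported sequence, matrix or $3$-tensor is \emph{admissible} if its entry at $(i,\ldots,i)$ lies in $\lambda_i+\Z$ for each $i\leq l$, all its other entries lie in $\Z_{\geq0}$, and its entries sum to $|\lambda|$. Let $T_\lambda$ be the set of admissible sequences. Let $T_\lambda(\alpha,\beta)$ be the set of admissible matrices with column sums $\alpha$ and row sums $\beta$.
\end{definition}

\noindent
The map $\phi_\mu$ is injective on admissible arrays, and its image contains all nonnegative integer arrays with sum $d$. A given admissible array becomes nonnegative once all parts of $\mu$ are large.

\begin{definition}
Let $\C_\lambda^{(0)}$ have objects $M^\alpha$ for $\alpha\in T_\lambda$, and let $\Hom(M^\alpha,M^\beta)$ be the free $\R_l$-module on symbols $\xi_q$, $q\in T_\lambda(\alpha,\beta)$. Composition is given by
\begin{equation}\label{product}
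\xi_r\xi_s=\sum_A\ \prod_{i,k}\frac{q_{ik}!}{\prod_j a_{ijk}!}\ \xi_{q},\qquad\text{where } q_{ik}=\sum_j a_{ijk}.
\end{equation}
Here $A=(a_{ijk})$ runs over admissible $3$-tensors with $\sum_k a_{ijk}=r_{ij}$ and $\sum_i a_{ijk}=s_{jk}$. For $i\leq l$, the ratio $q_{ii}!/a_{iii}!$ means $q_{ii}(q_{ii}-1)\cdots(a_{iii}+1)$. Specialisation is defined by
\[
F_\mu(M^\alpha)=M^{\phi_\mu(\alpha)},\qquad F_\mu(c\,\xi_q)=\phi_\mu(c)\,\xi_{\phi_\mu(q)}.
\]
\end{definition}

\noindent
The sum \eqref{product} is finite: each $a_{ijk}$ whose indices are not all equal is bounded by an off-diagonal entry of $r$ or $s$, and these entries determine the rest. Each factor of the product is an integer, or an integer multiple of $\binom{q_{ii}}{q_{ii}-a_{iii}}$, so lies in $\R_l$.

\begin{proposition}\label{detect}
A morphism with coefficients in $\Q[\lambda]$ is zero if $F_\mu$ kills it whenever all parts of $\mu$ are large. Moreover, $\C_\lambda^{(0)}$ is a category, and each $F_\mu$ is a full functor to $S_d$-modules.
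\end{proposition}
\begin{proof}
For large $\mu$, the finitely many $\xi_q$ occurring in a morphism specialise to distinct basis elements. So the coefficients of a morphism as in the statement vanish at all large $\mu$, and are zero.

Now let $\mu$ be arbitrary, and let $(w'',w)$ have type $\phi_\mu(q)$. The coefficient of $w''$ in $F_\mu(\xi_r)F_\mu(\xi_s)w$ counts the words $w'$ for which $(w'',w')$ and $(w',w)$ have types $\phi_\mu(r)$ and $\phi_\mu(s)$. Sort them by the number $\phi_\mu(a_{ijk})$ of positions at which $(w'',w',w)$ reads $(i,j,k)$. The number belonging to $A$ is the value at $\mu$ of the product in \eqref{product}. This is also true if some $\phi_\mu(a_{iii})$ is negative, since $\phi_\mu(q_{ii})\geq0$ and the falling factorial then contains a zero. Thus $F_\mu$ respects composition. By the first paragraph, composition is associative and the diagonal matrices give identities. Fullness holds because every nonnegative matrix with the right row and column sums is some $\phi_\mu(q)$.
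\end{proof}

\noindent
We write $\C_\lambda$ for the Karoubian envelope of $\C_\lambda^{(0)}$ (finite direct sums, then summands). To work over an $\R_l$-algebra, we extend scalars before taking the envelope. Section 4 needs nothing more. The two remaining constructions of this section are for Section 5.

First we express the action of $\Rep(S_{|\lambda|})$ on $\C_\lambda$ in terms of words. A basis vector $(p,w)$ of $F_d([k])\otimes M^b$ can be recorded as a single word, with the letter $(\{s:p_s=x\},w_x)$ in position $x$. Number the letters $(P,j)$, where $P\subseteq\{1,\ldots,k\}$, so that $(\emptyset,j)$ has number $j$ for $j\leq l$. Define $[k]\otimes M^\beta=\bigoplus_\theta M^\theta$, over the finitely many $\theta\in T_\lambda$ with
\[
\sum_P\theta_{(P,j)}=\beta_j\ \text{ for all }j,\qquad \sum_j\sum_{P\ni s}\theta_{(P,j)}=1\ \text{ for }1\leq s\leq k.
\]
Define $D\otimes\xi_q=\sum_u\xi_u$, over the admissible matrices $u$ between these summands such that
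\[
\sum_{P,P'}u_{(P',i),(P,j)}=q_{ij},\qquad u_{(P',i),(P,j)}=0\ \text{ unless $P\sqcup P'$ is a union of blocks of $D$.}
\]
This sum is finite, since the entries with $P\sqcup P'\neq\emptyset$ are at most $1$ and determine the others. The two conditions describe exactly the pairs of words at which $F_d(D)\otimes F_\mu(\xi_q)$ has entry $1$. Hence
\begin{equation}\label{tensor}
F_\mu(-\otimes-)=F_d(-)\otimes F_\mu(-).
\end{equation}
By Proposition \ref{detect}, $\otimes$ is therefore a bifunctor. It extends to any ground ring and to the Karoubian envelopes.

Next we interpolate Lemma \ref{minors}. Call $\alpha\in T_\lambda$ \emph{dominant} if $\alpha_{l+1}\geq\alpha_{l+2}\geq\cdots$. Write $\Delta_k=x_{11}\cdots x_{kk}(1+\eta_k)$, so that every monomial of $\eta_k$ has positive degree in the off-diagonal variables. For dominant $\alpha$ and $q\in T_\lambda(\alpha,\alpha)$, let $\chi_\alpha(\xi_q)\in\R_l$ be the coefficient of $x^q$ in the binomial expansion of
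\[
\prod_i x_{ii}^{\alpha_i}\prod_k(1+\eta_k)^{\alpha_k-\alpha_{k+1}}.
\]
Whenever $a=\phi_\mu(\alpha)$ is a partition, Lemma \ref{minors} gives
\begin{equation}\label{character}
\phi_\mu\circ\chi_\alpha=\chi_a\circ F_\mu\quad\text{on }\End(M^\alpha).
\end{equation}
Such $\mu$ are Zariski-dense, so $\chi_\alpha$ is an algebra homomorphism. As in \cite{Ryba}, the resulting rank one left and right $\End(M^\alpha)$-modules are denoted $HS^\alpha$ and ${}^\alpha HS$.

\section{Presentation using $\dot U(\gl_\infty)$}
\noindent
We begin with the algebra that presents $\C_\lambda$.

\begin{definition}
Consider the quiver with vertex set $T_\lambda$, having an arrow $e_i$ from $\beta$ to $\beta+\epsilon_i-\epsilon_{i+1}$ and an arrow $f_i$ in the opposite direction whenever both are vertices. Let $1_\beta$ be the idempotent at $\beta$. A monomial in the $e_i$ and $f_i$ applied to $1_\beta$ denotes the corresponding path, or zero if it leaves $T_\lambda$. Let $\U_\lambda$ be the path algebra over $\Q[\lambda]$ modulo the relations \eqref{serre} applied to each $1_\beta$, where $h_i1_\beta=\beta_i1_\beta$. Let $\U_\lambda^\Z$ be the $\R_l$-subalgebra generated by all $e_i^{(m)}1_\beta$ and $f_i^{(m)}1_\beta$ with $m\geq0$.

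The category $\C_\lambda^{\gl,(0)}$ has objects $M^\alpha$ for $\alpha\in T_\lambda$, and $\Hom(M^\alpha,M^\beta)=1_\beta\U_\lambda^\Z1_\alpha$. Its Karoubian envelope is $\C_\lambda^\gl$.
\end{definition}

\noindent
(The relations for $|i-j|>1$ are not displayed in \cite[Definition 4.4]{Ryba}. They are part of the Serre presentation, and are used there through the PBW theorem.)

By Serre's theorem, left multiplication makes $\U_\lambda$ a $\gl_\infty$-module, with weight spaces $1_\beta\U_\lambda$. Since all its weights lie in $T_\lambda$,
\begin{equation}\label{vanish}
\text{a vector is zero if its weight has a negative entry in a position $j>l$.}
\end{equation}
Each weight of $V^{\otimes d}$ is $\phi_\mu(\beta)$ for a unique $\beta\in T_\lambda$. So $\U_\lambda$ acts on $V^{\otimes d}$ over $\Q$, with $\lambda=\mu$, with $1_\beta$ projecting onto $M^{\phi_\mu(\beta)}$, and with $e_i,f_i$ acting as $E_{i,i+1},E_{i+1,i}$. We call this action $F^\gl_\mu$. By \eqref{letters} it is integral on $\U_\lambda^\Z$, and it is the specialisation functor of $\C_\lambda^\gl$. We record a standard fact about divided powers.

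\begin{lemma}\label{divided}
For $i\neq j$, the operator $E_{ij}^{(m)}$ preserves $\U_\lambda^\Z$.
\end{lemma}
\begin{proof}
This holds by definition if $|i-j|=1$. Otherwise take $k$ strictly between $i$ and $j$. As $E_{ij}=[E_{ik},E_{kj}]$ commutes with $E_{ik}$ and $E_{kj}$,
\[
E_{ij}^{(m)}=(-\ad E_{kj})^{(m)}\bigl(E_{ik}^{(m)}\bigr)=\sum_{s=0}^m(-1)^sE_{kj}^{(s)}E_{ik}^{(m)}E_{kj}^{(m-s)},
\]
and we conclude by induction on $|i-j|$.
\end{proof}

\noindent
Now we introduce the auxiliary letters. Fix $\alpha\in T_\lambda$, and choose $n\geq l$ with $\alpha_j=0$ for $j>n$. For $i,j\leq n$ put
\[
j^*=n+j,\qquad z_j=E_{j^*j},\qquad y_{ij}=E_{ij^*}.
\]
The $z_j$ commute with each other, and so do the $y_{ij}$. For $b\in\Z_{\geq0}^n$, let $Z_b=\prod_j z_j^{(b_j)}1_\alpha$.

\begin{definition}
For an admissible $n\times n$ matrix $q$ with column sums $\alpha$, let
\[
\Xi_q=\prod_{i\neq j}y_{ij}^{(q_{ij})}\cdot Z_b,\qquad\text{where } b_j=\sum_{i\neq j}q_{ij}.
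\]
By Lemma \ref{divided}, $\Xi_q\in\U_\lambda^\Z1_\alpha$.
\end{definition}

\noindent
The next lemma says that changing $k$ into $i$ is the same as starring one more $k$ and then changing a $k^*$ into $i$.

\begin{lemma}\label{key}
For all $i,k\leq n$ and $b\in\Z_{\geq0}^n$, we have $E_{ik}Z_b=y_{ik}Z_{b+\epsilon_k}$.
\end{lemma}
\begin{proof}
Write $Z_b=z_k^{(m)}v$, where $m=b_k$ and $v=\prod_{j\neq k}z_j^{(b_j)}1_\alpha$. The weight of $v$ is $\alpha_k$ in position $k$ and $0$ in position $k^*$. So $y_{ik}v=0$ by \eqref{vanish}.

If $i\neq k$, then $[y_{ik},z_k]=E_{ik}$ commutes with $z_k$, and hence $y_{ik}z_k^{(m+1)}v=E_{ik}z_k^{(m)}v$. If $i=k$, then $y_{kk}$ and $z_k$ generate a copy of $\mathfrak{sl}_2$, for which $v$ has highest weight $\alpha_k$. Hence $y_{kk}z_k^{(m+1)}v=(\alpha_k-m)z_k^{(m)}v=E_{kk}z_k^{(m)}v$.
\end{proof}

\begin{proposition}\label{span}
The $\Q[\lambda]$-span of the $\Xi_q$ contains $U(\gl_n)1_\alpha$.
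\end{proposition}
\begin{proof}
Let $N$ be the span of the elements $y^uZ_b$, where $u$ is a nonnegative integer $n\times n$ matrix with column sums $b$, and $y^u=\prod_{i,j}y_{ij}^{u_{ij}}$. It contains $1_\alpha$. For $i,k\leq n$, Lemma \ref{key} gives
\[
E_{ik}\,y^uZ_b=[E_{ik},y^u]\,Z_b+y^uy_{ik}\,Z_{b+\epsilon_k}.
\]
Both terms lie in $N$, because $[E_{ik},y_{mj}]=\delta_{km}y_{ij}$ does not alter the column index. So $N\supseteq U(\gl_n)1_\alpha$.

If $u_{kk}>0$, we can move a factor $y_{kk}$ to the right and remove it, since $y_{kk}Z_b=E_{kk}Z_{b-\epsilon_k}$ is a scalar multiple of $Z_{b-\epsilon_k}$. So we may assume that $u$ has zero diagonal. If $b_j>\alpha_j$ for some $j>l$, then $Z_b=0$ by \eqref{vanish}. Otherwise $q=u+\operatorname{diag}(\alpha-b)$ is admissible, and $y^uZ_b$ is a multiple of $\Xi_q$.
\end{proof}

\begin{theorem}\label{main}
There is an $\R_l$-linear equivalence $F\colon\C_\lambda^\gl\to\C_\lambda$ with $F_\mu\circ F=F_\mu^\gl$ for every $\mu$. It is induced by an isomorphism $\C_\lambda^{\gl,(0)}\to\C_\lambda^{(0)}$ which fixes objects and sends $\Xi_q$ to $\xi_q$. In particular, it persists over any $\R_l$-algebra.
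\end{theorem}
\begin{proof}
We first work over $\Q[\lambda]$. Send $1_\beta$ to the identity of $M^\beta$. Send the arrow $e_i1_\beta$ to $\xi_q$, where $q$ has column sums $\beta$ and its only nonzero off-diagonal entry is $q_{i,i+1}=1$. Treat $f_i1_\beta$ in the same way, with $q_{i+1,i}=1$. This defines $F$ on the path algebra. By \eqref{letters}, $F_\mu\circ F=F_\mu^\gl$ on arrows, and hence on all paths. The relations \eqref{serre} hold on $V^{\otimes d}$, so by Proposition \ref{detect} they are killed by $F$. Thus $F$ is defined on $\U_\lambda$, and by the same proposition it can be computed by acting on words.

Apply $\Xi_q$ to a word $w$ of weight $\phi_\mu(\alpha)$, which has no starred letters. By \eqref{letters}, the factor $Z_b$ stars $b_j$ of the letters $j$, for each $j$, in all possible ways. The remaining factors change $q_{ij}$ of the letters $j^*$ into $i$, for all $i\neq j$, in all possible ways. The resulting words $w'$ are those for which $(w',w)$ has type $\phi_\mu(q)$. Each occurs once, because the starred positions must be those where $w'$ differs from $w$. Therefore
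\[
F(\Xi_q)=\xi_q.
\]

Every admissible $q$ with column sums $\alpha$ is an $n\times n$ matrix for large $n$, so $F$ is surjective. Every element of $\U_\lambda1_\alpha$ involves finitely many arrows, so for large $n$ Proposition \ref{span} writes it as $\sum c_q\Xi_q$. Its image $\sum c_q\xi_q$ is zero only if all $c_q$ are zero, so $F$ is injective.

Finally, by \eqref{letters}, $F$ sends each generator of $\U_\lambda^\Z$ to some $\xi_q$ or to zero. So $F(\U_\lambda^\Z)$ lies in the $\R_l$-span of the $\xi_q$. It is the whole span, because $\Xi_q\in\U_\lambda^\Z$. This is the required isomorphism, and we pass to Karoubian envelopes.
\end{proof}

\begin{example}
Take $l=n=2$ and $\alpha=\lambda$. Using Lemma \ref{key} repeatedly,
\[
f_1e_11_\lambda=E_{21}\,y_{12}z_21_\lambda=y_{22}z_21_\lambda+y_{12}y_{21}z_1z_21_\lambda=\lambda_21_\lambda+\Xi_q,\qquad
q=\begin{pmatrix}\lambda_1-1&1\\1&\lambda_2-1\end{pmatrix}.
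\]
This agrees with the computation by $3$-tensors in \cite[Example 3.8]{Ryba}.
\end{example}

\section{Stability of Kronecker Coefficients}
\noindent
This section does not depend on Section 4. We work over a commutative $\Q[\lambda]$-algebra $K$, and begin with a finiteness property.

\begin{lemma}\label{finite}
For any object $Y$ of $\C_\lambda$, the right $\End(M^\alpha)$-module $\Hom(M^\alpha,Y)$ is finitely generated.
\end{lemma}
\begin{proof}
We may take $Y=M^\beta$. Regard $q\in T_\lambda(\alpha,\beta)$ as a directed graph with $q_{ij}$ edges from $j$ to $i$ for $i\neq j$, and let $\deg q$ be the number of edges. Suppose that it contains a directed cycle. Let $s\in T_\lambda(\alpha,\alpha)$ consist of that cycle, and $r\in T_\lambda(\alpha,\beta)$ of the remaining edges. These matrices are admissible, as their diagonal entries exceed those of $q$ by nonnegative integers. In \eqref{product}, the term belonging to $A$ has degree
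\[
\sum_{i\neq k}a_{ijk}\ \leq\ \sum_{i\neq j}a_{ijk}+\sum_{j\neq k}a_{ijk}=\deg r+\deg s=\deg q.
\]
Equality means that $a_{ijk}=0$ whenever $i\neq j$ and $j\neq k$. There is exactly one such $A$, and it gives
\begin{equation}\label{leading}
\xi_r\xi_s=\prod_{i\neq j}\binom{q_{ij}}{s_{ij}}\,\xi_q+\text{terms of lower degree}.
\end{equation}
By induction on degree, the $\xi_q$ with $q$ acyclic generate the module.

Let $j\to i$ be an edge of an acyclic $q$, and let $I$ consist of $j$ and the vertices from which $j$ can be reached. No edge enters $I$, and $i\notin I$. So $q_{ij}$ is at most the number of edges leaving $I$, which is $\sum_{k\in I}(\alpha_k-\beta_k)\leq\sum_k|\alpha_k-\beta_k|$. Hence there are only finitely many acyclic $q$.
\end{proof}

\noindent
Fix dominant $\alpha,\beta\in T_\lambda$ and an object $X$ of $\Rep(S_{|\lambda|})$ over $K$. Put
\[
H=\Hom(M^\alpha,X\otimes M^\beta),\qquad H'=\Hom(X\otimes M^\beta,M^\alpha),\qquad \m_\alpha=\ker\chi_\alpha,\qquad \m_\beta=\ker\chi_\beta.
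\]
The space considered in \cite[Theorem 5.4]{Ryba} is
\[
W(X)={}^\beta HS\otimes_{\End(M^\beta)}H\otimes_{\End(M^\alpha)}HS^\alpha=H/(\m_\beta H+H\m_\alpha).
\]
We also consider
\[
\overline W(X)=H/(\m_\beta H+\rad H),\qquad \rad H=\{h\in H:\chi_\alpha(gh)=0\text{ for all }g\in H'\}.
\]
This is a quotient of $W(X)$, since $H\m_\alpha\subseteq\rad H$. Both are functors of $X$. The modules $H$, $H'$, $\m_\alpha$, $\m_\beta$ and $W(X)$ commute with extension of scalars. For a homomorphism $\phi\colon K\to\Q$, we write $X_\phi$ for the object obtained from $X$ by extension of scalars.

\begin{theorem}\label{stability}
With this notation, the following hold.
\begin{enumerate}
\item The $K$-module $W(X)$ is finitely generated.
\item Suppose that $\phi\colon K\to\Q$ sends $\lambda$ to $\mu$, and that $a=\phi_\mu(\alpha)$ and $b=\phi_\mu(\beta)$ are partitions. Then $F_\mu$ induces a surjection and an isomorphism, natural in $X$,
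\[
W(X)\otimes_K\Q\twoheadrightarrow\overline W(X_\phi)\cong\Hom_{S_d}\bigl(S^a,F_d(X_\phi)\otimes S^b\bigr).
\]
\item Suppose that $K$ is a domain with fraction field $L$. There is a nonzero $c\in K$ such that $\dim_\Q\overline W(X_\phi)=\dim_L\overline W(X_L)$ for every $\phi\colon K\to\Q$ with $\phi(c)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{finite}, $H/H\m_\alpha$ is finitely generated over $K$, which gives (1).

For (2), we may assume that $K=\Q$. Put $N=F_d(X)$. Recall that $F_\mu$ is full and that $\Q S_d$ is semisimple. By \eqref{tensor}, restricting $F_\mu(h)$ to $S^a$ therefore defines a surjection $H\to\Hom_{S_d}(S^a,N\otimes M^b)$. By \eqref{character}, $\chi_\alpha(gh)$ is the scalar by which $F_\mu(g)F_\mu(h)$ acts on $S^a$. It vanishes for all $g$ exactly when $F_\mu(h)$ kills $S^a$, so the kernel of the surjection is $\rad H$. Write $M^b=S^b\oplus M'$. Then $F_\mu(\m_\beta)=\End_{S_d}(M')$, so $\m_\beta H$ maps onto $\Hom_{S_d}(S^a,N\otimes M')$. Taking the quotient proves (2).

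For (3), note that over a field, $\dim\overline W$ is the rank of the pairing $(g,h)\mapsto\chi_\alpha(gh)$ on $H'\times H$ minus its rank on $H'\times\m_\beta H$. Choose spanning sets over $K$, so that these two pairings become (possibly infinite) matrices over $K$. Both have finite rank over $L$, because they factor through $H/H\m_\alpha$. Let $c$ be the product of a largest nonzero minor of each. If $\phi(c)\neq0$, then $\phi$ preserves both ranks.
\end{proof}

\begin{corollary}
Let $\mu$ be a nonempty partition, and let $\rho,\sigma,\tau$ be partitions of the same size. For large $m$, the multiplicity of $S^{\sigma+m\mu}$ in $S^{\rho+m(|\mu|)}\otimes S^{\tau+m\mu}$ is independent of $m$. It is the dimension of $\overline W(X_\nu)$ over the field of rational functions on the line $\lambda=\sigma+m\mu$, where $\nu=(\rho_2,\rho_3,\ldots)$, $\alpha=\lambda$ and $\beta=\lambda+\tau-\sigma$.
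\end{corollary}
\begin{proof}
Take $l$ at least the lengths of $\mu$, $\sigma$ and $\tau$. Let $K$ be $\Q[m]$ with $g_\nu(|\sigma|+m|\mu|)$ inverted, and send $\lambda$ to $\sigma+m\mu$. Apply parts (2) and (3) of the theorem, noting that $c$ has finitely many zeros.
\end{proof}

\begin{remark}
Part (1) and the surjection in part (2) are what is asserted in \cite[Theorem 5.4]{Ryba} and the discussion following it. Our argument differs from the one given there at two points, both visible when $l=2$ and $\alpha=\lambda$.

First, finiteness is deduced there by discarding monomials that end in an $e_i$, which a tensor product over $\End(M^\alpha)$ does not in general allow. For $\beta=\lambda+\epsilon_1-\epsilon_2$, the computation in \eqref{leading} shows that $\Hom(M^\alpha,M^\beta)$ is free over $\End(M^\alpha)$ on the morphism corresponding to $e_1$. Lemma \ref{finite} replaces this step.

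Second, the surjection need not be injective, even far along a ray. Take $K=\Q[\lambda]$, $\beta=\lambda$ and $X=[1]$. By the branching rule, the multiplicity space has dimension $2$ if $\mu_1>\mu_2>0$, and dimension $1$ if $\mu_1=\mu_2>0$. But by upper semicontinuity, every fibre of $W(X)$ has dimension at least $2$. This is why the corollary uses $\overline W$. We do not address whether $W$ and $\overline W$ agree over $\Q(\lambda)$, and nothing above depends on it.
\end{remark}

\end{document}
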